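# Valence quark distributions of the proton from the maximum entropy of the three-quark state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the valence quark distributions of the proton by maximizing the quantum entropy of the whole three-quark light-front state. No functional form is assumed, momentum is conserved in every configuration, and the proton size enters through the exact relation between impact parameters and Dirac radii. We derive the sharp uncertainty relation for this system and prove that, whenever it is satisfied, the maximum exists, is unique and has a closed form. When the constraint on transverse momentum is removed, the joint distribution of momentum fractions tends to $Ne^{-\lambda x_3}/(x_1^2+x_2^2+\zeta x_3^2)$. Two measured, scale-independent ratios fix $\lambda$ and $\zeta$. We obtain $d_v/u_v\to0.195\pm0.025$ as $x\to1$, where the earlier parametrized inputs give zero. The resulting $F_2^n/F_2^p$ is much closer to the MARATHON measurement at large $x$.

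## I. Introduction

Parton distribution functions (PDFs) at high $Q^2$ follow by QCD evolution from a nonperturbative input, which is usually fitted to data. Wang and Chen [1] proposed to infer the input from the maximum entropy principle [2]. They took a proton made of three quarks at a low scale $Q_0^2$ and found

$$
u_v=4.589\,x^{0.095}(1-x)^{1.000},\qquad d_v=7.180\,x^{0.427}(1-x)^{2.456}. \tag{1}
$$

The method has since been applied to the proton radius, the neutron and the pion [3]. The most recent proton study [4] repeats it with a Fermi–Dirac form of the entropy, and also considers a thermal gas of partons.

Three assumptions limit the determination in Refs. [1,4].

1. The entropy is maximized over one parameter of the ansatz $Ax^B(1-x)^C$. The true maximizer under those constraints is the exponential of a quadratic polynomial, which lies outside this family.
2. The entropy is a sum of one-quark terms, and $x_1+x_2+x_3=1$ is imposed only on average.
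3. The widths in $x$ are postulated. They rest on a saturated Heisenberg relation, a cylindrical proton and a factor $2^{1/3}$ for the up quarks.

Both determinations give $d_v/u_v\to0$ and $F_2^n/F_2^p\to1/4$ as $x\to1$. The MARATHON experiment [5] points to a limit between 0.4 and 0.5.

Here we remove all three assumptions. Distributions on the triangle $\sum x_i=1$ have long served as models [6,7], with a weight chosen by hand. In our treatment the weight is derived. We use the impact-parameter representation of Refs. [8,9] and the standard duality method for entropy maximization [2,10].

Section II defines the states and the constraints. Section III derives the uncertainty relation, and Section IV solves the maximum entropy problem. Section V compares the solution with data and with Refs. [1,4]. Section VI discusses its limitations.

## II. A three-quark nonperturbative input on the light front

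As in Ref. [1], the proton at $Q_0^2$ contains three quarks only. Labels 1 and 2 denote the up quarks and 3 the down quark. The momentum fractions $\mathbf x=(x_1,x_2,x_3)$ lie in the triangle $x_i>0$, $\sum x_i=1$, with measure $d\mathbf x=dx_1dx_2$.

Let $\mathbf X_i$ be the transverse positions. The internal coordinates are

$$
\boldsymbol\xi=\frac{\mathbf X_1-\mathbf X_2}{\sqrt2},\qquad
\boldsymbol\eta=\frac{\mathbf X_1+\mathbf X_2-2\mathbf X_3}{\sqrt6}.
$$

With $\hbar=1$, the impact parameters and the summed squares of the intrinsic transverse momenta are

$$
\mathbf b_i=\mathbf X_i-\sum_jx_j\mathbf X_j,\qquad
T=\sum_i\mathbf k_i^2=-\nabla_\xi^2-\nabla_\eta^2 .
$$

A *state* is a family $\rho(\mathbf x)$ of positive operators on the wave functions of $(\boldsymbol\xi,\boldsymbol\eta)$ such that $P(\mathbf x)=\mathrm{Tr}\,\rho(\mathbf x)$ integrates to one. The input distributions are

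$$
u_v(x)=\int d\mathbf x\,P\,[\delta(x-x_1)+\delta(x-x_2)],\qquad
d_v(x)=\int d\mathbf x\,P\,\delta(x-x_3). \tag{2}
$$

The number and momentum sum rules then hold identically. We define the entropy by

$$
S=-\int d\mathbf x\;\mathrm{Tr}\,\rho(\mathbf x)\ln\rho(\mathbf x). \tag{3}
$$

This definition comes from counting states. In a longitudinal box the allowed $\mathbf x$ form a uniform lattice. Erasing coherences between different $\mathbf x$ changes none of the constraints below and cannot lower the von Neumann entropy. In the continuum limit that entropy becomes Eq. (3) plus a constant. Unconstrained spins, color and the exchange of the up quarks also add only constants.

The testable information is

$$
\langle T\rangle=K,\qquad
\langle \mathbf b_1^2+\mathbf b_2^2\rangle=2B_u,\qquad
\langle \mathbf b_3^2\rangle=B_d,\qquad
\langle x_3\rangle=m . \tag{4}
$$

The Dirac form factor of each flavor is the Fourier transform of its density in $\mathbf b$ [8,9]. Assuming charge symmetry and neglecting strangeness,

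$$
B_u=\tfrac23\left(r_{1p}^2+\tfrac12r_{1n}^2\right),\qquad
B_d=\tfrac23\left(r_{1p}^2+2r_{1n}^2\right),
$$

where $r_{1N}^2=r_{EN}^2-3\kappa_N/2M_N^2$. The values $r_{Ep}=0.841$ fm, $r_{En}^2=-0.1155$ fm$^2$, $\kappa_p=1.793$ and $\kappa_n=-1.913$ [11] give

$$
B_u=0.396\ \mathrm{fm}^2,\qquad B_d=0.407\ \mathrm{fm}^2,\qquad B_d/B_u=1.028 . \tag{5}
$$

The number $m=\langle x\rangle_{d_v}/\langle x\rangle_{u_v+d_v}$ is unchanged by evolution at leading order (LO) and next-to-leading order. The nonsinglet analysis of Ref. [12] has $\langle x\rangle_{u_v}=0.3006(31)$ and $\langle x\rangle_{d_v}=0.1252(27)$ at $4$ GeV$^2$, so

$$
m=0.294\pm0.005 . \tag{6}
$$

Reference [1] uses the sum of these two moments to fix $Q_0^2$. We use each of them, and no other information from deep inelastic scattering. The parameter $K$ is kept arbitrary for now.

## III. Uncertainty relation for three quarks

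The size of the proton alone cannot fix the width in $x$. A dilation of $\boldsymbol\xi$ and $\boldsymbol\eta$ rescales the radii by any factor and leaves $P$ unchanged. The actual link between the two is that the origin of the $\mathbf b_i$ depends on $\mathbf x$.

Take $\alpha_1=\alpha_2=\alpha_u>0$ and $\alpha_3=\alpha_d\ge0$. Then $V=\sum_i\alpha_i\mathbf b_i^2$ is a quadratic form in $(\boldsymbol\xi,\boldsymbol\eta)$, with the same $2\times2$ matrix $A(\mathbf x)$ for both transverse directions. Let $\mu_\pm(\mathbf x)$ be its eigenvalues.

**Lemma.** One has

$$
\mathrm{tr}A=\sum_i\alpha_i\Big(1-2x_i+\sum_jx_j^2\Big),\qquad
\det A=3\alpha_u\left[\alpha_d(x_1^2+x_2^2)+\alpha_ux_3^2\right]. \tag{7}
$$

The function $f=\sqrt{\mu_+}+\sqrt{\mu_-}$ is convex in $\mathbf x$, and every state satisfies

$$
K+2\alpha_uB_u+\alpha_dB_d\ge2\langle f\rangle . \tag{8}
$$

*Proof.* Let $e_i$ be the unit vectors of $\mathbb R^3$ and put $v_i=e_i-\mathbf x$. Then $\mathbf b_i=\sum_j(v_i)_j\mathbf X_j$. Each $v_i$ lies in the plane of vectors with zero sum, on which the coefficient vectors of $\boldsymbol\xi$ and $\boldsymbol\eta$ form an orthonormal basis. Hence $A=\sum\alpha_iv_iv_i^T$, which gives the trace.

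For distinct $i,j,k$, the triangle with vertices $\mathbf x,e_i,e_j$ has area $\sqrt3\,x_k/2$. Therefore $|v_i\wedge v_j|^2=3x_k^2$, and the Cauchy–Binet formula gives the determinant.

The function $f$ is the trace norm of the matrix with rows $\sqrt{\alpha_i}\,v_i$. This matrix is affine in $\mathbf x$, so $f$ is convex. At fixed $\mathbf x$, the operator $T+V$ describes two planar oscillators with ground energy $2f$. This proves Eq. (8). ∎

**Theorem 1.** (a) Every state satisfies

$$
\sqrt{K(2B_u+B_d)}\ \ge\ 1+\Big\langle\sqrt{3(x_1^2+x_2^2+x_3^2)}\Big\rangle . \tag{9}
$$

Equality is possible for every $P$.

(b) For $0<m<1$ and $B_u,B_d>0$, define

$$
s_2=\min\left\{\frac{2B_d}{3(1-m)^2},\ \frac{2B_u}{\sqrt3\,m(1+\sqrt3\,m)}\right\},\qquad s_1=2B_u-3m^2s_2 .
$$

Every state obeying Eq. (4) has

$$
K>K_{\min}=\frac1{s_1}+\frac1{s_2}. \tag{10}
$$

*Proof.* (a) For $\alpha_u=\alpha_d=\alpha$, Eq. (7) gives the eigenvalues $\alpha$ and $3\alpha\sum x_i^2$. Choosing $\alpha=K/(2B_u+B_d)$ in Eq. (8) gives Eq. (9). Equality holds when $\rho(\mathbf x)$ is $P(\mathbf x)$ times the projector on the oscillator ground state.

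(b) At the point $\hat{\mathbf x}(m)=\big(\frac{1-m}2,\frac{1-m}2,m\big)$,

$$
\mathbf b_1^2+\mathbf b_2^2=\boldsymbol\xi^2+3m^2\boldsymbol\eta^2,\qquad
\mathbf b_3^2=\tfrac32(1-m)^2\boldsymbol\eta^2 . \tag{11}
$$

Choose $\alpha_u=s_1^{-2}$, and fix $\alpha_d$ by $3m^2\alpha_u+\frac32(1-m)^2\alpha_d=s_2^{-2}$. The definition of $s_2$ implies $s_1\ge\sqrt3\,ms_2$, so $\alpha_d\ge0$. It also implies that either $\alpha_d=0$ or $B_d=\frac32(1-m)^2s_2$. In both cases

$$
2\alpha_uB_u+\alpha_dB_d=K_{\min}=f(\hat{\mathbf x}(m)).
$$

By Eq. (7), $f^2=\mathrm{tr}A+2\sqrt{\det A}$ increases strictly with $|x_1-x_2|$ at fixed $x_3$. Together with Jensen's inequality this gives

$$
\langle f\rangle>\langle f(\hat{\mathbf x}(x_3))\rangle\ge f(\hat{\mathbf x}(m)).
$$

Equation (8) now yields Eq. (10). ∎

Equation (9) limits the spread of the momentum fractions from above. In Ref. [1] the uncertainty principle was used in the opposite direction. For the values (5) and (6), Eq. (10) requires an rms transverse momentum above $0.21$ GeV per quark. The next theorem shows that the bound (10) is optimal.

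## IV. Maximum entropy state

**Theorem 2.** Let $0<m<1$, $B_u,B_d>0$ and $K>K_{\min}$. Among all states obeying Eq. (4), exactly one has maximum entropy. It is

$$
\rho(\mathbf x)=Z^{-1}\exp\left[-\beta T-\alpha_u(\mathbf b_1^2+\mathbf b_2^2)-\alpha_d\mathbf b_3^2-\lambda x_3\right], \tag{12}
$$

with $\beta,\alpha_u,\alpha_d>0$. Its momentum distribution is

$$
P_K(\mathbf x)=\frac{e^{-\lambda x_3}}{16Z\,\sinh^2\omega_+\,\sinh^2\omega_-},\qquad
\omega_\pm=\sqrt{\beta\mu_\pm(\mathbf x)} . \tag{13}
$$

Any other state obeying Eq. (4), with entropy lower by $\Delta S$, satisfies $\int d\mathbf x\,|P-P_K|\le\sqrt{2\Delta S}$.

*Proof.* Write $\theta=(\beta,\alpha_u,\alpha_d,\lambda)\in(0,\infty)^3\times\mathbb R$ and $c=(K,2B_u,B_d,m)$. Let $\rho_\theta$ denote the state (12). A planar oscillator has partition function $(2\sinh\omega)^{-2}$, which gives Eq. (13). By Eq. (7), $\mu_-$ is bounded away from zero on the triangle, so $Z(\theta)$ is finite and smooth.

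For any state $\rho'$ with finite expectation values $c'$,

$$
\ln Z(\theta)+\theta\cdot c'-S(\rho')=D(\rho'\|\rho_\theta)\ge0 . \tag{14}
$$

Here $D$ is the relative entropy, which vanishes only for $\rho'=\rho_\theta$ [10]. We show that $\Phi(\theta)=\ln Z+\theta\cdot c$ has an interior minimum.

First consider large $\theta$. Choose $s_1'<s_1$ and $s_2'<s_2$ with $1/s_1'+1/s_2'<K$. Take the real Gaussian wave function with $\langle\boldsymbol\xi^2\rangle=s_1'$ and $\langle\boldsymbol\eta^2\rangle=s_2'$. It has $\langle T\rangle=1/s_1'+1/s_2'$. By Eq. (11), at $\hat{\mathbf x}(m)$ its first three expectation values lie strictly below $K$, $2B_u$ and $B_d$.

Combine this wave function with a uniform $P$ on a small disc centered at $\hat{\mathbf x}(m+\delta)$ or at $\hat{\mathbf x}(m-\delta)$. For small $\delta>0$, both states have finite entropy and preserve the three strict inequalities. Inserting them in Eq. (14) gives

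$$
\Phi(\theta)\ge C+\epsilon(\beta+\alpha_u+\alpha_d)+\delta|\lambda|
$$

for some constant $C$ and some $\epsilon>0$.

Next consider bounded $\theta$. There $\sinh\omega_\pm/\omega_\pm$ is bounded, so

$$
Z\ge C'\int\frac{d\mathbf x}{\beta^2\det A},\qquad C'>0 .
$$

This diverges when $\beta$ or $\alpha_u$ tends to zero. It also diverges when $\alpha_d\to0$, because $\int d\mathbf x/x_3^2=\infty$.

Hence $\Phi$ has an interior minimum. The condition $\nabla\Phi=0$ is Eq. (4) for $\rho_\theta$. For any other state obeying Eq. (4), Eq. (14) becomes $\Delta S=D(\rho'\|\rho_\theta)$, which proves maximality and uniqueness. The last claim follows from Pinsker's inequality, $D\ge\frac12(\int|P-P_K|)^2$ [10]. ∎

The value of $K$ at $Q_0^2$ is not well measured. We remove this constraint by letting $K\to\infty$, and $P_K$ then has a simple limit.

**Theorem 3.** As $K\to\infty$, $P_K=P_\infty\,[1+O(1/K)]$ uniformly on the triangle, where

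$$
\boxed{\;P_\infty(\mathbf x)=\frac{N\,e^{-\lambda x_3}}{x_1^2+x_2^2+\zeta x_3^2}\;} \tag{15}
$$

The pair $(\lambda,\zeta)$, with $\zeta>0$, is the unique solution of

$$
\langle x_3\rangle=m,\qquad
2\zeta\,\frac{1-h}{1+h}=\frac{B_d}{B_u},\qquad
h=\left\langle\frac{\zeta x_3^2}{x_1^2+x_2^2+\zeta x_3^2}\right\rangle, \tag{16}
$$

where the averages are taken with $P_\infty$.

*Proof.* Define $G=\ln(16\beta^2Z)$, so that

$$
e^G=\int d\mathbf x\,\frac{e^{-\lambda x_3}}{\det A}\prod_\pm\left(\frac{\omega_\pm}{\sinh\omega_\pm}\right)^2 . \tag{17}
$$

Near $\beta=0$ the product is analytic in $\beta\,\mathrm{tr}A$ and $\beta^2\det A$. Thus $G$ is analytic there. The constraints read

$$
-\nabla_{(\alpha_u,\alpha_d,\lambda)}G=(2B_u,B_d,m),\qquad K=2/\beta-\partial_\beta G . \tag{18}
$$

At $\beta=0$,

$$
e^G=\pi^{-2}\int d\mathbf x\,d^2\xi\,d^2\eta\;e^{-\lambda x_3-V}
$$

is a classical partition function. The Hessian of $G$ is the covariance matrix of $\mathbf b_1^2+\mathbf b_2^2$, $\mathbf b_3^2$ and $x_3$, and is positive definite. The two estimates in the proof of Theorem 2 apply with the classical entropy and without the variable $\beta$. So the first three equations in (18) have exactly one solution at $\beta=0$.

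The implicit function theorem continues this solution analytically to small $\beta>0$. Along it $K=2/\beta+O(1)$, so it covers all large $K$. By Theorem 2 it gives the maximizer. Equations (7) and (17) then give Eq. (15), with $\zeta=\alpha_u/\alpha_d$ and relative error $O(\beta)$.

Finally, differentiating $G$ at $\beta=0$ gives $2\alpha_uB_u=1+h$ and $\alpha_dB_d=1-h$. Their ratio is Eq. (16). Conversely, each solution of Eq. (16) solves the first three equations in (18) once the common scale of $\alpha_u$ and $\alpha_d$ is fixed. It is therefore unique. ∎

The limit is approached quickly. The product in Eq. (17) lies between $e^{-\beta\,\mathrm{tr}A/3}$ and 1. As an estimate, take $K/3=0.25$ GeV$^2$, a typical phenomenological width [13], with $\beta\simeq2/K$ and the limiting values of $\alpha_{u,d}$. The quantity $\beta\,\mathrm{tr}A/3$ then varies only from about 0.1 to 0.25 over the whole triangle.

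Integrating Eq. (15), with $t=1-x$ and $W=\sqrt{t^2+2\zeta x^2}$, gives the valence input:

$$
\begin{aligned}
d_v(x,Q_0^2)&=Ne^{-\lambda x}J(x),\qquad J=\frac2W\arctan\frac tW,\\
u_v(x,Q_0^2)&=2N\int_0^{t}\frac{e^{-\lambda z}\,dz}{x^2+(t-z)^2+\zeta z^2}.
\end{aligned}\tag{19}
$$

The conditions (16) involve only one-dimensional integrals, since

$$
h=N\zeta\int_0^1dx\,\frac{x^2e^{-\lambda x}}{W^2}\left[J+\frac{2t}{W^2+t^2}\right].
$$

We evaluated these smooth integrals by hand with the six-point Gauss–Legendre rule. For the data (5) and (6),

$$
\lambda=1.064,\qquad\zeta=0.884,\qquad N=1.270,\qquad h=0.265 . \tag{20}
$$

## V. Results

Let $v$ be the total valence momentum fraction at $Q^2>Q_0^2$, and put $a=\frac32\ln(1/v)$. LO evolution [14] multiplies the moment $\langle x^n\rangle$ of either flavor by

$$
e^{-a\gamma_n/2},\qquad\gamma_n=\int_0^1dz\,\frac{1+z^2}{1-z}(1-z^n). \tag{21}
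$$

Equivalently,

$$
q_v(x,Q^2)=\int_0^{\ln(1/x)}d\ell\;\phi(\ell)\,e^{\ell}\,q_v(xe^\ell,Q_0^2), \tag{22}
$$

where $\phi$ is a flavor-independent probability density. It is the law of the summed emission steps in $\ell=\ln(1/z)$, which occur with intensity

$$
\nu(\ell)=\frac a\ell\,e^{-3\ell/2}g(\ell),\qquad g(\ell)=\frac{\ell\cosh\ell}{2\sinh(\ell/2)} .
$$

The large-$x$ behavior of $R=d_v/u_v$ can be bounded without solving the evolution.

**Theorem 4.** For the input (19)–(20), every $Q^2\ge Q_0^2$ and every $x\ge1/2$, LO evolution gives

$$
R_1\le R(x,Q^2)\le R_1\,e^{3\lambda(1-x)/2},\qquad R_1=\frac{e^{-\lambda}}{2\zeta}. \tag{23}
$$

*Proof.* Start at $Q_0^2$. For $0\le z\le t$, put

$$
D_u=x^2+\zeta z^2+(t-z)^2,\qquad D_d=\zeta x^2+z^2+(t-z)^2 .
$$

Then

$$
R=\frac{e^{-\lambda x}\int_0^tdz/D_d}{2\int_0^tdz\,e^{-\lambda z}/D_u}.
$$

Since $\zeta<1$, the difference $D_d-\zeta D_u=(1-\zeta^2)z^2+(1-\zeta)(t-z)^2$ lies between 0 and $(1-\zeta^2)t^2$. For $x\ge1/2$ we have $t/x^2\le2$, and Eq. (20) gives $(1-\zeta^2)/\zeta<1/4$. Hence

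$$
1-t/2\le\zeta D_u/D_d\le1 .
$$

The weight $1/D_d$ is symmetric about $z=t/2$. The mean of $e^{-\lambda z}$ with this weight therefore lies between $e^{-\lambda t/2}$ and 1. It follows that

$$
R_1e^{\lambda t}(1-t/2)\le R\le R_1e^{3\lambda t/2}.
$$

The left side is at least $R_1(1+t)(1-t/2)\ge R_1$, because $\lambda>1$. This proves Eq. (23) at $Q_0^2$.

By Eq. (22), $R(x,Q^2)$ is an average of $R(y,Q_0^2)$ over $y\in[x,1]$ with positive weights. Both bounds are therefore preserved. ∎

In the valence region $F_2^n/F_2^p=(1+4R)/(4+R)$. At every scale we thus predict

$$
\lim_{x\to1}\frac{d_v}{u_v}=0.195\pm0.025,\qquad
\lim_{x\to1}\frac{F_2^n}{F_2^p}=0.42\pm0.02 . \tag{24}
$$

The errors propagate Eq. (6) only. An extrapolation of the MARATHON data, combined with other nuclear data, gives $d_v/u_v\to0.230\pm0.057$ [15]. Our value is also close to the $1/5$ of Farrar and Jackson [16], although no helicity argument has been used.

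The averaging argument also applies to the input (1), whose ratio decreases for $x>0.19$. At $x=0.825$, the highest MARATHON point, and for any LO evolution length,

$$
F_2^n/F_2^p\le0.356\quad\text{for Eq. (1)},\qquad
0.424\le F_2^n/F_2^p\le0.478\quad\text{for Eqs. (19)–(20)}.
$$

The measured value is about 0.45, with an uncertainty of about 0.02.

For definite values at finite $x$ we need the kernel. The function $g$ satisfies $g\ge1$, and $g-1\le\ell^2/2$ for $\ell\le1$. Steps with $g$ replaced by 1 sum to a gamma distribution. Expanding in convolution powers of the remainder gives, for $\ell\le1$,

$$
\phi(\ell)\propto\ell^{a-1}e^{-3\ell/2}[1+\varepsilon(\ell)],\qquad
0\le\varepsilon\le\sum_{k\ge1}\frac{(a\ell^2/2)^k\,\Gamma(a)}{k!\,\Gamma(a+2k)} .
$$

We take $a=1.4$, corresponding to $Q^2\approx10$ GeV$^2$. For $x\ge0.615$ one has $\varepsilon<0.051$, and dropping it changes $F_2^n/F_2^p$ by less than 0.004. Table I shows the remaining integrals, evaluated by hand with low-order Gauss–Jacobi rules.

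**Table I.** Leading-twist $F_2^n/F_2^p$ at $Q^2\approx10$ GeV$^2$. The last row uses the evolved ratio given in Eq. (25) of Ref. [4].

| $x$ | 0.615 | 0.705 | 0.765 | 0.825 | $\to1$ |
|---|---|---|---|---|---|
| This work | 0.50 | 0.48 | 0.47 | 0.46 | 0.42 |
| Ref. [1] | 0.42 | 0.37 | 0.33 | 0.31 | 0.25 |
| Ref. [4] | 0.43 | 0.38 | 0.35 | 0.32 | 0.25 |

The MARATHON ratio falls from about 0.49 near $x=0.6$ to a plateau near 0.45 for $x\gtrsim0.7$ [5]. Our values lie within about 0.04 of it and carry a common uncertainty of 0.02 from Eq. (6). The earlier inputs fall below the data by about 0.06 at the first point and by 0.13–0.15 at the last.

Moments test the bulk of the distributions. At $Q_0^2$, Eq. (19) gives

$$
\langle x^2\rangle_{u_v}=0.346,\quad\langle x^2\rangle_{d_v}=0.128,\quad
\langle x^3\rangle_{u_v}=0.199,\quad\langle x^3\rangle_{d_v}=0.0677 .
$$

By Eq. (21), the $x^2$ and $x^3$ moments evolve with the factors $v^{25/16}$ and $v^{157/80}$. Table II uses the same measured $v=0.4258$ for both inputs.

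**Table II.** Valence moments at $4$ GeV$^2$. The errors on the ratios neglect correlations.

| | This work | Ref. [1] | Fit [12] |
|---|---|---|---|
| $\langle x^2\rangle_{u_v}$ | 0.091 | 0.095 | 0.0877(12) |
| $\langle x^2\rangle_{d_v}$ | 0.034 | 0.032 | 0.0318(9) |
| $\langle x^3\rangle_{u_v}$ | 0.037 | 0.041 | 0.0335(6) |
| $\langle x^3\rangle_{d_v}$ | 0.0127 | 0.0112 | 0.0106(4) |
| $\langle x^2\rangle_{d_v}/\langle x^2\rangle_{u_v}$ | 0.370 | 0.333 | 0.363(11) |
| $\langle x^3\rangle_{d_v}/\langle x^3\rangle_{u_v}$ | 0.340 | 0.273 | 0.316(13) |

Our input is closer to the fit for the up-quark moments and for both flavor ratios, which do not depend on the evolution length. Equation (1) is closer for the two down-quark moments. Neither LO result reproduces all the absolute moments within errors.

## VI. Discussions and summary

We have solved the maximum entropy problem for the three-quark proton over all states, with exact light-front constraints. Theorem 1 identifies the admissible values of those constraints, and Theorem 2 gives the unique solution for all of them. Theorem 3 reduces the valence input to Eq. (15), with no ansatz and no postulated width. The same formula gives the correlations among the momentum fractions, which a one-quark entropy leaves undetermined.

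The theorems are exact within the three-quark description. Their application to the proton has three limitations.

First, the flavor asymmetry $m$ is an input. The moments of Ref. [17] give $m=0.283$ and would lower $R_1$ to about 0.15, so the spread among fits exceeds the error in Eq. (24). One may instead use the empirical relation of Goeke, Polyakov and Vanderhaeghen [18],

$$
\frac{m}{1-m}=-\frac{2\kappa_p+\kappa_n}{2(\kappa_p+2\kappa_n)} .
$$

It gives $m=0.292$ and $R_1\approx0.18$. The input distributions then depend on static nucleon properties alone.

Second, a maximum entropy estimate depends on the information supplied. We have not imposed total spin or isospin. Constraining $\sum\mathbf k_i^2/x_i$ in place of $T$ would bring an extra factor $x_1x_2x_3$ into Eq. (15). We chose $T$ because it is an ordinary moment of the transverse-momentum distributions.

Third, we use LO evolution from a very low scale, as in the LO analysis of Ref. [1], and we work at leading twist. Target-mass and higher-twist terms can raise $F_2^n/F_2^p$ at large $x$ [19], and its extraction depends on nuclear corrections. The agreement with MARATHON therefore supports Eq. (24) but does not establish it. A measurement of $d/u$ at large $x$ that is free of nuclear effects would test the bounds (23) directly.
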